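\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HConf}{\operatorname{H-Conf}}
\newcommand{\av}{\mathrm{av}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}

\title{Convex integration with avoidance via chattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-Aguinaga and del Pino proved the full $C^0$-close $h$-principle for open differential relations, of any order, that are ample up to avoidance. They jiggle a cover by principal frames until all overlapping frames are compatible, and then invoke Gromov's convex integration.

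We give a short, self-contained proof in which no two frames interact. A preliminary oscillation breaks the error to be corrected into pieces with disjoint supports, and each piece is corrected using a frame of its own. The same oscillation carries out the convex integration itself. The argument needs only that, in each order, the relation is a union of open subsets that are each ample along some frame.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An overview of convex integration with avoidance}

Gromov's convex integration \cite{Gr73,Gr86} deforms a formal solution of an open differential relation $\SR$ into a genuine one by correcting its pure derivatives in turn. It applies when $\SR$ is ample along a principal frame, that is, along enough codirections to account for all derivatives.

In some geometric problems, the codirections along which ampleness holds depend on the formal solution, which itself changes with every correction. To handle this, J.~Mart\'inez-Aguinaga and \'A.~del Pino \cite{MP} introduced \emph{avoidance templates}. A template assigns to each finite configuration of codirections a subset of $\SR$ that is ample along all of them. Relations admitting templates are \emph{ample up to avoidance}. The leading example is the relation defining hyperbolic $(4,6)$ distributions; see \cite{JZ} for other corank-$2$ problems in which classic ampleness fails.

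Given a template and a formal solution, a suitable frame is easily found near each point. The difficulty is that these frames overlap, and correcting along one of them may spoil the others. In \cite[Section 5]{MP} the frames are therefore made jointly compatible with the template. This takes a fine cubical subdivision, a colouring of the cubes, uniform density estimates in configuration spaces, and a sequence of perturbations of decreasing size, modelled on Thurston's jiggling (for which see also \cite{FPT}). Gromov's theorem is applied afterwards, and parameters are handled by foliated templates.

\subsection{Statement of the main result}

The purpose of this article is to give a simpler proof of the main theorem of \cite{MP}:

\begin{theorem}[{\cite[Theorems 1.2 and 5.1]{MP}}] \label{thm:avoidance}
Every open over-relation that is ample up to avoidance satisfies the full $C^0$-close $h$-principle.
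\end{theorem}

The order is arbitrary, the manifold need not be compact, and the statement is relative in both parameter and domain (Definition \ref{def:hPrinciple}). Over-relations include ordinary differential relations.

We use very little of the template. Call $\SR$ \emph{locally ample} if, in each order, each of its points has a neighbourhood in $\SR$ that is ample along some principal frame (Definition \ref{def:local}). Nothing is required of the intersections of these neighbourhoods. Ampleness up to avoidance implies this at once (Lemma \ref{lem:template}), so Theorem \ref{thm:avoidance} follows from:

\begin{theorem} \label{thm:main}
Every open, locally ample over-relation satisfies the full $C^0$-close $h$-principle.
\end{theorem}

This also contains Gromov's theorem for relations that are ample along principal frames. We do not assume that theorem, nor any other $h$-principle.

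\subsection{An overview of the proof}

Let $D$ be the difference between a formal solution $F$ and the jet of its underlying section. We may work in a chart and suppose that $D$ is a pure derivative along a single codirection $d\ell$. A partition of unity splits it as $D = \sum \theta_i D$, in such a way that over the support of $\theta_i$ the section $F$ stays in a subrelation $\SR_i$ that is ample along a frame.

The pieces $\theta_i D$ overlap. However, we may slice the domain into thin slabs using the level sets of $\ell$, and hand a fraction $\theta_i$ of each slab to the index $i$. This produces cut-off functions $\tau_i$ with \emph{disjoint} supports, such that
\[ \sum \tau_i D \;=\; D + \text{(holonomic)} + \text{(uniformly small)}. \]
The holonomic term is absorbed by the underlying section, and the small term by the openness of $\SR$. No ampleness is needed for this, and $F$ barely moves. Each piece $\tau_i D$ can now be corrected inside $\SR_i$, independently of the others.

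\subsection{Relation to earlier work}

The oscillation we use is classic. Replacing a convex combination by rapid switching is the chattering lemma of control theory \cite{Ga}, and it is the mechanism behind convex integration \cite{Gr73,Gr86,Sp,EM}. Our formula for it is a higher-order form of M.~Theilli\`ere's corrugation \cite{Th}; see also \cite{MDN}. In particular, Proposition \ref{prop:ample} is a version of Gromov's result. We prove it for completeness, using the familiar loops that travel to finitely many points and wait at each.

Pushing the failure of holonomy into a region where it can be dealt with separately is also the idea behind holonomic approximation \cite{EM}. That technique is implemented one pure derivative at a time in \cite{AG}, and it is used in \cite[Subsection 8.3]{MP} to pass from distributions to differential forms.

Our contribution is the observation that chattering localises the problem \emph{inside the relation} (Proposition \ref{prop:union}). This replaces the whole jiggling argument. We do not know of an earlier occurrence of it.

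\subsection{Structure of the paper}

Sections \ref{sec:jets} and \ref{sec:ampleness} fix the definitions and reduce Theorem \ref{thm:avoidance} to Theorem \ref{thm:main}. In Section \ref{sec:proof} we deduce the latter from two statements in a chart. Both follow from a single lemma and are proved in Section \ref{sec:chattering}.

\section{Jets and relations} \label{sec:jets}

We first state the $h$-principle (Subsection \ref{ssec:relations}) and then set up the local notation used in the proof (Subsection \ref{ssec:coordinates}). Throughout, $X \to M$ is a fibre bundle over an $n$-manifold, and the parameter space $K$ is a compact manifold, possibly with boundary. All maps are smooth. Homotopies are reparametrised as needed to make their concatenations smooth.

\subsection{Over-relations and the $h$-principle} \label{ssec:relations}

An \textbf{open over-relation} of order $r \geq 1$ is a manifold $\SR$ with a submersion $\iota: \SR \to J^r(X)$. The basic example is the inclusion of an open subset. We write $\iota_s: \SR \to J^s(X)$ for the composition with the projection to $s$-jets. For $1 \leq s \leq r$, it is an open over-relation of order $s$.

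Let $B \subset M \times K$ be open, with points $b = (x,k)$. A \textbf{family} of formal solutions over $B$ is a map $F: B \to \SR$ such that $F(x,k)$ lies over $x$. Its \textbf{underlying section} is $f := \iota_0 F$, whose graph is $\{(f(x,k),k)\} \subset X \times K$. Jets are always taken in the variable $x$. We say that $F$ is \textbf{$s$-holonomic} at $b$ if $\iota_s F(b) = j^s f(b)$. \textbf{Holonomic} means $r$-holonomic.

\begin{definition} \label{def:hPrinciple}
$\SR$ satisfies the \textbf{full $C^0$-close $h$-principle} if the following holds. Given $K$, a family $F: M \times K \to \SR$, and an open neighbourhood $\SO \subset X \times K$ of the graph of $\iota_0 F$, there is a homotopy of families $(F_t)_{t \in [0,1]}$, starting at $F$, such that:
\begin{itemize}
\item[i.] $F_1$ is holonomic everywhere.
\item[ii.] The graph of each $\iota_0 F_t$ is contained in $\SO$.
\item[iii.] $F_t(x,k) = F(x,k)$ whenever $F(\cdot,k)$ is holonomic near $x$.
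\end{itemize}
\end{definition}

Item (iii) covers relativity in both parameter and domain. Taking $K$ to be a disc shows that solutions include into formal solutions by a weak homotopy equivalence. (We never differentiate in $k$, so the proof applies equally to families that are merely continuous in $k$ for the weak $C^\infty$-topology.)

\subsection{Jets in local coordinates} \label{ssec:coordinates}

A \textbf{fibred chart} is an open set $Y \subset X$ identified with $\R^n \times W$, compatibly with a chart of $M$; here $W$ is a Euclidean space. Taylor expansion gives $J^r(Y) = \R^n \times P$, where $P$ is the space of polynomials $\R^n \to W$ of degree at most $r$. We let $H \subset P$ consist of the homogeneous ones of degree $r$, and we fix a norm on $P$ that bounds the norm of the constant term.

For a covector $\lambda$ and $w \in W$, we write $\lambda^r w \in H$ for the polynomial $y \mapsto \lambda(y)^r w$. For a family $F$ over $Y$, we write $\bar F: B \to P$ for the second component of $\iota F$. Likewise, we regard the jet $j^r g$ of a map $g: B \to W$ as a map into $P$.

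Openness enters through the following notation. If $\iota$ is an inclusion, $\oplus$ is ordinary addition.

\begin{lemma} \label{lem:translation}
Let $\iota: \SR \to \R^n \times P$ be a submersion. There is a smooth map $(a,v) \mapsto a \oplus v \in \SR$, defined on a neighbourhood of $\SR \times \{0\}$ in $\SR \times (\R^n \times P)$, such that
\[ a \oplus 0 = a, \qquad \iota(a \oplus v) = \iota(a) + v. \]
\end{lemma}
\begin{proof}
Choose a complement to $\ker d\iota$ and use it to lift the constant vector field $v$ to $\SR$. Let $a \oplus v$ be the image of $a$ under the time-one flow.
\end{proof}

If $a$ ranges over a compact set $C$ and $v$ is small enough, then $a \oplus v$ is defined and lies in any prescribed neighbourhood of $C$. We identify $P$ with $\{0\} \times P$, so adding an element of $P$ does not change the base point.

\section{Ampleness and avoidance} \label{sec:ampleness}

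In this Section we recall ampleness and templates, and we extract from a template the one consequence that we need.

\subsection{Ampleness along a principal frame}

Let $\lambda \in T_x^*M$ be non-zero and let $a \in \SR$ lie over $x$. The \textbf{principal subspace} through $\iota(a)$ is the affine space $\iota(a) + \lambda^r W$. It depends on $\ker\lambda$ but not on the fibred chart. Its preimage under $\iota$ is a submanifold $\SR_{\lambda,a} \subset \SR$. We say that $\SR$ is \textbf{ample along $\lambda$} if, for every $a$ over $x$, the image of the path-component of $a$ in $\SR_{\lambda,a}$ has the whole principal subspace as its convex hull.

Covectors $\lambda_1,\dots,\lambda_e$ form a \textbf{principal basis} of order $r$ if the $\lambda_i^r$ are a basis of the real homogeneous polynomials of degree $r$. This is an open condition on their kernels, which are then distinct. Such bases exist because, by polarisation, $r$-th powers span.

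A \textbf{principal frame} over an open set $U \subset M$ is a tuple of exact forms $d\ell_1,\dots,d\ell_e$ that is a principal basis at each point of $U$. An over-relation is \textbf{ample along the frame} if it lies over $U$ and is ample along each $d_x\ell_i$, for all $x \in U$.

\begin{definition} \label{def:local}
An open over-relation $\SR$ of order $r$ is \textbf{locally ample} if, for each $s = 1,\dots,r$, every point of $\SR$ has an open neighbourhood $\SR' \subset \SR$ such that $\iota_s: \SR' \to J^s(X)$ is ample along some principal frame of order $s$.
\end{definition}

\subsection{Avoidance templates}

Let $\HConf_m(T_xM)$ be the space of unordered configurations of $m$ distinct hyperplanes in $T_xM$. Taking the union over all $m$ and $x$ gives a bundle $\HConf(TM) \to M$.

\begin{definition}[{\cite[Definitions 4.1 and 4.2]{MP}}]
A \textbf{template} for $\SR$ is an open set $\SA \subset \SR \times_M \HConf(TM)$ whose slices $\SA(\Xi) := \{a \mid (a,\Xi) \in \SA\}$ satisfy:
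\begin{itemize}
\item[I.] $\SA(\Xi) \subset \SA(\Xi')$ whenever $\Xi' \subset \Xi$.
\item[II.] $\SA(\Xi)$ is ample along each hyperplane in $\Xi$.
\item[III.] For every $m$ and every $a \in \SR$ over $x$, the configurations $\Xi$ with $a \in \SA(\Xi)$ are dense in $\HConf_m(T_xM)$.
\end{itemize}
$\SR$ is \textbf{ample up to avoidance} if each of $\iota_1,\dots,\iota_r$ admits a template.
\end{definition}

\begin{lemma} \label{lem:template}
If $\SR$ is ample up to avoidance, then it is locally ample.
\end{lemma}
\begin{proof}
Fix a template $\SA$ for $\iota_s$ and a point $a \in \SR$ over $x$. The principal bases of order $s$ form a non-empty open set of configurations. By (III), one of them has $a$ in its slice. Extend it with constant coefficients to a principal frame $\Xi$ over a chart $U \ni x$. The set $\SR' := \bigcup_{y \in U} \SA(\Xi(y))$ contains $a$, is open because $\SA$ is, and is ample along $\Xi$ by (II).
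\end{proof}

We did not use (I), and (III) served only to find one basis for each $a$. The converse of the Lemma is false:

\begin{example}
Let $\Omega_1 := \{v \in \R^2 \mid \min(|v_1|,|v_2|) < 1\}$ and let $\Omega_2$ be its rotation by $\pi/4$. For maps $f: \R^2 \to \R^2$, the relation $\{\partial_1 f \in \Omega_1,\ \partial_2 f \in \Omega_2\}$ is ample along the frame $dx_1, dx_2$. It meets the principal subspaces of every other codirection in bounded sets. Hence (II) and (III) cannot both hold for $m=1$.
\end{example}

\section{Proof of the main Theorem} \label{sec:proof}

We isolate a property of relations in a chart that is stable under unions (Subsection \ref{ssec:pliable}), and we show that it yields Theorem \ref{thm:main} (Subsection \ref{ssec:global}).

\subsection{Pliable relations} \label{ssec:pliable}

Let $\iota: \SR \to \R^n \times P$ be an open over-relation in a fibred chart, and let $B \subset \R^n \times K$ be open. For a compactly supported, vector-valued map $D$ on $B$, we set
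\[ S(D) := \{(x,k) \in B \mid x \in \supp D(\cdot,k)\} \subset \supp D. \]

\begin{definition} \label{def:pliable}
Let $D: B \to H$ be compactly supported. A homotopy of families $F_t: B \to \SR$ \textbf{adds $D$ to $F_0$ with error $\varepsilon$} if:
\begin{itemize}
\item[a.] $\bar F_1 = \bar F_0 + D + j^r g$ for some $g: B \to W$.
\item[b.] The constant term of $\bar F_t - \bar F_0$ has norm less than $\varepsilon$, for all $t$.
\item[c.] $F_t = F_0$ outside $S(D)$.
\end{itemize}
$\SR$ is \textbf{pliable} if such a homotopy exists for all $K$, $B$, $F_0$, $D$, and $\varepsilon > 0$.
\end{definition}

Items (a) and (c) force $g$ to vanish outside $S(D)$. The two results we need read:

\begin{proposition} \label{prop:union}
If $\SR$ is a union of pliable open subsets, then it is pliable.
\end{proposition}

\begin{proposition} \label{prop:ample}
If $\SR$ is ample along a principal frame, then it is pliable.
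\end{proposition}

\subsection{From charts to the manifold} \label{ssec:global}

\begin{proof}[Proof of Theorems \ref{thm:avoidance} and \ref{thm:main} assuming Propositions \ref{prop:union} and \ref{prop:ample}]
By Lemma \ref{lem:template}, it is enough to treat a locally ample $\SR$. Restricting to a fibred chart $Y$ preserves ampleness, since each principal subspace lies over a single point of $X$. The two Propositions then show that $\iota_s: \iota_0^{-1}(Y) \to J^s(Y)$ is pliable, for every $Y$ and every $s = 1,\dots,r$.

Let $F$ and $\SO$ be as in Definition \ref{def:hPrinciple}. Choose a countable, locally finite cover of $M \times K$ by open sets $B_i$ such that $\iota_0 F$ maps $\overline{B_i}$ into a fibred chart $Y_i$. Choose functions $\chi_i$, compactly supported in $B_i$, such that the sets $\{\chi_i = 1\}$ still cover. By local finiteness we may shrink $\SO$ so that every section with graph in $\SO$ maps each $B_i$ into $Y_i$.

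Fix $s$ and $i$. Suppose that $G$ is an everywhere $(s-1)$-holonomic family whose underlying section $f$ has graph in $\SO$. We work in $Y_i$, with jets of order $s$. The \emph{defect}
\[ \Delta := j^s f - \bar G \]
is a map $B_i \to H$. Add $\chi_i \Delta$ to $G$ and extend the homotopy as a constant one outside $B_i$. Since $\supp\chi_i$ is compact, all graphs remain in $\SO$ if the error is small. The resulting family $G'$ satisfies
\[ \bar G' = \bar G + \chi_i \Delta + j^s g = j^s(f+g) - (1-\chi_i)\Delta. \]
Its underlying section is therefore $f+g$, and its defect is $(1-\chi_i)\Delta$. So $G'$ is still $(s-1)$-holonomic, and it is $s$-holonomic both where $G$ was and where $\chi_i = 1$.

We perform this step for $i = 1,2,\dots$ in consecutive subintervals of $[0,1)$. Near any point only finitely many steps are non-trivial, so we obtain a smooth homotopy ending at an $s$-holonomic family. Every family is $0$-holonomic. Starting from $F$ and running through $s = 1,\dots,r$ thus proves (i) and (ii).

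For (iii), let $Z$ be the set of those $(x,k)$ such that $F(\cdot,k)$ is holonomic near $x$. It is open in each $M \times \{k\}$. If $G = F$ on $Z$, then $\Delta$ vanishes on $Z \cap B_i$, so $Z$ is disjoint from $S(\chi_i\Delta)$. By (c) and induction, every step is stationary on $Z$.
\end{proof}

\section{Chattering} \label{sec:chattering}

It remains to prove Propositions \ref{prop:union} and \ref{prop:ample}. We keep the notation of Subsection \ref{ssec:pliable}.

In both proofs we can work one codirection at a time. Indeed, suppose that $\SR$ lies over the domain of a principal frame $\lambda_1,\dots,\lambda_e$. Then $D = \sum \lambda_i^r w_i$, where the $w_i: B \to W$ depend linearly on $D$ at each point. In particular, $S(\lambda_i^r w_i) = S(w_i) \subset S(D)$. Adding the summands successively, each with error $\varepsilon/e$, adds $D$ with error $\varepsilon$. It is therefore enough to add maps of the form $\lambda_i^r w$ to arbitrary families.

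\subsection{The key lemma}

The following statement trades the weights $\theta_i$ of a convex combination for cut-offs $\tau_i$ with disjoint supports. It does not involve $\SR$.

\begin{lemma} \label{lem:chattering}
Let $\lambda = d\ell$ be an exact form on an open set $U \subset \R^n$, and let $B \subset U \times K$ be open. Let $w: B \to W$ be compactly supported and of the form $w = \sum_{i=1}^m \theta_i\, c_i(\cdot,1)$, where:
\begin{itemize}
\item $\theta_i: B \to [0,1]$ has compact support in an open set $B_i \subset B$, and $\sum \theta_i \leq 1$.
\item $c_i: B_i \times [0,1] \to W$ satisfies $c_i(b,t) = 0$ whenever $t=0$ or $w(b) = 0$.
\end{itemize}
Then, for every $\eta > 0$, there are maps $\tau_i: B \to [0,1]$, $g: B \to W$, and $E: B \to P$ with
\begin{equation} \label{eq:chattering}
\lambda^r \sum_i c_i(\cdot,\tau_i) + E = \lambda^r w + j^r g.
\end{equation}
The supports of the $\tau_i$ are pairwise disjoint and $\supp\tau_i \subset \supp\theta_i$. The map $E$ vanishes outside $S(w)$ and satisfies $|E| < \eta$.
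\end{lemma}

The terms involving $c_i$ are extended by zero outside $B_i$.

\begin{proof}
Set $\sigma_0 := 0$ and $\sigma_i := \theta_1 + \dots + \theta_i$. Given $\delta > 0$, let $\phi: \R \to [0,1]$ equal $0$ on $(-\infty,\delta]$ and $1$ on $[2\delta,\infty)$. For $u \in [0,1]$, define
\[ T_i(b,u) := \phi(u - \sigma_{i-1}(b))\, \phi(\sigma_i(b) - u). \]
This function is supported in $\{\sigma_{i-1} + \delta \leq u \leq \sigma_i - \delta\}$. These closed sets are pairwise disjoint, lie over $\supp\theta_i$, and avoid $u = 0,1$. We may thus regard $T_i$ as a smooth function on $B \times \R/\Z$. Consider the loops
\[ \gamma(b,u) := \sum_i c_i(b,T_i(b,u)), \qquad \gamma_\av(b) := \int_0^1 \gamma(b,u)\,du. \]
The function $T_i(b,\cdot)$ agrees, off a set of measure at most $4\delta$, with the indicator function of an interval of length $\theta_i(b)$. Since $c_i(b,0) = 0$ and $c_i$ is bounded over $\supp\theta_i$, it follows that $\gamma_\av \to w$ uniformly as $\delta \to 0$. Both maps vanish outside the compact set $\supp w$, so we can fix $\delta$ with $|\lambda^r(w - \gamma_\av)| < \eta/2$.

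A periodic function with zero mean has a unique periodic primitive with zero mean. Integrating $r$ times yields $h: B \times \R/\Z \to W$ with $\partial_u^r h = \gamma - \gamma_\av$. Note that $\gamma(b,\cdot)$ and $h(b,\cdot)$ vanish whenever $w(b) = 0$. For $N$ large and $b = (x,k)$, set
\[ \tau_i(b) := T_i(b,N\ell(x)), \qquad g(b) := \frac{r!}{N^r}\, h(b,N\ell(x)). \]
The supports of the $\tau_i$ are as claimed. When we differentiate $g$ at most $r$ times, the factor $N^{-r}$ is cancelled only if $r$ derivatives fall on the last argument of $h$. Hence, uniformly on $B$,
\[ j^r g = \lambda^r \big(\gamma(b,N\ell(x)) - \gamma_\av\big) + O(1/N) = \lambda^r \Big(\sum_i c_i(\cdot,\tau_i) - \gamma_\av\Big) + O(1/N). \]
Define $E$ by Equation \eqref{eq:chattering}. Then $E = \lambda^r(w - \gamma_\av) + O(1/N)$, so $|E| < \eta$ for $N$ large. Lastly, if $w(\cdot,k)$ vanishes near $x$, then so do $g(\cdot,k)$ and the $c_i$. Thus $E$ vanishes outside $S(w)$.
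\end{proof}

\subsection{Unions of pliable relations}

This is the step that replaces jiggling.

\begin{proof}[Proof of Proposition \ref{prop:union}]
Using a constant principal frame, we reduce to adding $D = \lambda^r w$ to a family $F: B \to \SR$, with $\lambda \neq 0$ constant. Cover the compact set $F(\supp w)$ by pliable open sets $\SR_1,\dots,\SR_m$. Choose $\theta_i \geq 0$, compactly supported in $B_i := F^{-1}(\SR_i)$, whose sum is at most $1$ everywhere and equals $1$ on $\supp w$. Lemma \ref{lem:chattering}, with $c_i(b,t) := t\,w(b)$, gives
\[ \sum_i \tau_i D + E = D + j^r g. \]
We take $\eta < \varepsilon/2$ so small that the homotopy $F \oplus tE$ is defined and its endpoint $G := F \oplus E$ still maps each $\supp\theta_i$ into $\SR_i$.

The compact sets $\supp\tau_i$ have pairwise disjoint open neighbourhoods $V_i \subset G^{-1}(\SR_i)$. Since $\SR_i$ is pliable, we can add $\tau_i D$ to $G|_{V_i}$ within $\SR_i$, with error $\varepsilon/2$. Call $g_i$ the map appearing in (a). These homotopies and the $g_i$ are compactly supported in the disjoint sets $V_i$, so they assemble over $B$. The resulting family $G'$ satisfies
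\[ \bar G' = \bar F + E + \sum_i (\tau_i D + j^r g_i) = \bar F + D + j^r\Big(g + \sum_i g_i\Big). \]
The full homotopy from $F$ to $G'$ has error $\varepsilon$ and is stationary outside $S(D)$.
\end{proof}

\subsection{Convex integration along one frame}

We apply Lemma \ref{lem:chattering} once more, now with paths $c_i$ provided by ampleness.

\begin{proof}[Proof of Proposition \ref{prop:ample}]
We must add $D = \lambda^r w$ to a family $F: B \to \SR$, where $\lambda$ belongs to the frame.

We claim that each $b_0 \in B$ has an open neighbourhood $B'$ carrying finitely many homotopies of families $\alpha_j: B' \times [0,1] \to \SR$, starting at $F$ and stationary on $\{w=0\}$, such that
\[ \bar\alpha_j = \bar F + \lambda^r c_j, \qquad \sum_j \mu_j\, c_j(\cdot,1) = w, \]
for some maps $c_j$ into $W$ and constants $\mu_j \geq 0$ adding up to $1$.

If $w(b_0) = 0$, the single homotopy $F \oplus tD$ is defined near $b_0$ and proves the claim. Otherwise, we take $B' \subset \{w \neq 0\}$. Ampleness provides weights $\mu_j$ and smooth paths $a_j$ in $\SR_{\lambda,F(b_0)}$, starting at $F(b_0)$, with
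\[ \iota a_j(t) = \iota F(b_0) + \lambda^r v_j(t), \qquad \sum_j \mu_j v_j(1) = w(b_0). \]
Set $c_j(b,t) := v_j(t) + t(w(b) - w(b_0))$. We may assume that $a_j$ is constant on $[0,1/2]$. For $b$ near $b_0$, let $\beta_j(b,\cdot)$ be the path that moves from $F(b)$ to $F(b_0)$ during that time, along a segment in a fixed chart of $\SR$, and then follows $a_j$. The discrepancy $\iota F + \lambda^r c_j - \iota\beta_j$ vanishes for $t=0$ and for $b = b_0$. After shrinking $B'$, we can therefore define
\[ \alpha_j := \beta_j \oplus (\iota F + \lambda^r c_j - \iota\beta_j), \]
which proves the claim.

Cover $\supp w$ by finitely many of the sets $B'$. Take cut-offs compactly supported in them, whose sum is at most $1$ everywhere and equals $1$ on $\supp w$, and multiply each by the corresponding weights $\mu_j$. After reindexing, we have homotopies $\alpha_i$ together with data $(B_i,\theta_i,c_i)$ as in Lemma \ref{lem:chattering}. Consider the compact set
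\[ C := F(\supp w) \cup \bigcup_i \alpha_i(\supp\theta_i \times [0,1]). \]
Choose $\eta < \varepsilon$ such that $a \oplus v$ is defined for all $a \in C$ and all $v \in P$ with $|v| < \eta$. Apply the Lemma and set
\[ G_t(b) := \begin{cases} \alpha_i(b,t\,\tau_i(b)) & \text{if } b \in \supp\tau_i, \\ F(b) & \text{if $b$ lies in no } \supp\tau_i, \end{cases} \qquad\quad F_t := G_t \oplus tE. \]
The homotopy $G_t$ is well-defined and smooth, because the supports are disjoint and the $\alpha_i$ start at $F$. It maps $\supp w$ into $C$, so $F_t$ is defined as well. Equation \eqref{eq:chattering} is then item (a) of Definition \ref{def:pliable}. Item (b) holds because $\bar G_t - \bar F$ takes values in $H$ and $|E| < \varepsilon$. Item (c) holds because, outside $S(w)$, the $\alpha_i$ are stationary and $E$ vanishes.
\end{proof}

This concludes the proof of Theorems \ref{thm:avoidance} and \ref{thm:main}.

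\end{document}
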